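\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.7cm,right=2.7cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of a Ginzburg-Landau saddle solution]{A short construction of a saddle solution to the complex Ginzburg-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

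\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Caselli and Picenni that the complex Ginzburg-Landau system in $\R^3$ has a solution vanishing exactly on two perpendicular lines, with energy asymptotic to $4\pi r\log r$ in the ball of radius $r$. The proof also bounds the remainder by $O(r)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns entire solutions $u:\R^3\to\CC$ of the system
\begin{equation}\tag{$GL$}\label{GL}
    -\Delta u=u(1-|u|^2)
\end{equation}
that vanish precisely on the cross
\[
    X:=\{(x,y,z)\in\R^3 : xy=0,\ z=0\}.
\]
The associated energy and energy density are
\[
    E(u,\Omega):=\int_\Omega e(u),\qquad e(u):=\frac12|\nabla u|^2+\frac14(1-|u|^2)^2 .
\]
We prove the following statement.

\begin{theorem}\label{thm:main}
The system \eqref{GL} has a smooth solution $u:\R^3\to\CC$, symmetric in the sense of Definition~\ref{def:sym}, such that $|u|<1$, $\{u=0\}=X$ and
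\begin{equation}\label{eq:main}
    \big|E(u,B_r)-4\pi r\log r\big|\le Cr\qquad\forall\, r\ge2,
\end{equation}
where $C$ is an absolute constant. In particular, $E(u,B_r)/(r\log r)\to4\pi$ as $r\to\infty$.
\end{theorem}

With $o(r\log r)$ in place of $Cr$, this is the main theorem of Caselli and Picenni \cite[Theorem~1.1]{CP}. Their description of the blow-down \cite[Corollary~1.2]{CP} also follows from our estimates.

\begin{corollary}\label{cor:blowdown}
For $r\ge 2$, let $\mu_r$ be the measure on $B_1$ given by $\mu_r(A):=E(u,rA)/(\pi r\log r)$. Then $\mu_r\rightharpoonup\Hau^1\mres(X\cap B_1)$ in $C^0_c(B_1)^*$ as $r\to\infty$.
\end{corollary}

\subsection{A brief overview of earlier work}

The scalar model for Theorem~\ref{thm:main} is the planar saddle solution of the Allen-Cahn equation, due to Dang, Fife and Peletier \cite{DFP}. Singular zero sets in codimension two have been obtained in several other settings. Liu, Ma, Wei and Wu \cite{LMWW} found a solution of the magnetic system in $\R^4$ that vanishes on two planes. Aftalion and Nguyen \cite{AN} found solutions of \eqref{GL} in an infinite cylinder that vanish on coplanar segments meeting at equal angles. Liu and Zhao \cite{LZ} recently constructed a solution in $\R^8$ that vanishes on a complex quadratic cone.

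The only earlier proof of the existence of a solution with zero set $X$ and energy growth $4\pi r\log r$ that we know of is the one in \cite{CP}. There, the energy is minimized among symmetric maps in $B_R$ with a specially built boundary datum, and then $R\to\infty$. The difficulty is to bound the energy in $B_r$ independently of $R$, because the monotonicity formula only gives a bound of order $r\log R$. In \cite{CP} this is done by interpolating phases in one annulus and moduli in another, which yields a nonlinear inequality between the energies at two radii, and then iterating that inequality. The lower bound and the blow-down are deduced from the sharp clearing-out lemma and the varifold convergence theorem of Pigati and Stern \cite{PS}.

\subsection{Structure of the proof}

We keep the outer frame of \cite{CP}: the symmetry class, the exhaustion by minimizers whose components have prescribed signs, and the use of the energy bound and the maximum principle to locate the zeros. The rest is replaced by three observations.

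First, in Section~\ref{sec:min} we glue two symmetric maps by interpolating the \emph{squares} of their components. The energy is convex in these squares, so gluing across $B_{2r}\setminus B_r$ costs only $O(r)$, whatever the energies of the two maps. Thus there is nothing to iterate, and no boundary datum is needed. The resulting comparison passes to the entire solution in Section~\ref{sec:entire}.

Second, the symmetries force mean value zero on every circle around either line of $X$. In Section~\ref{sec:lower} we get the sharp lower bound from this and Wirtinger's inequality, without using the equation, the degree or a clearing-out lemma.

Third, in Section~\ref{sec:upper} we write down a competitor in one line. It is a straight vortex in each of four wedges, so its energy density is explicit. Section~\ref{sec:end} then concludes the proof.

The tools behind these observations are classical. The convexity of the Dirichlet integral in the square of a function is found in \cite{BBL} and \cite[Theorem~7.8]{LL}. The related principle that sign conditions make a Ginzburg-Landau critical point minimizing is developed in \cite{INSZ}, and is used in \cite{AN} together with reflection symmetries and Wirtinger's inequality. Our cutoffs are those of the IMS localization formula \cite[Section~3.1]{CFKS}. Fourier analysis on circles is a familiar tool for the planar vortex \cite{Mir}, and balancing angular against potential energy on circles is standard in vortex lower bounds, see for instance \cite{Jer}. What we add is their combination into a direct proof of Theorem~\ref{thm:main}.

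\section{Preliminaries and notation}

Balls $B_r\subset\R^3$ are centered at the origin, $d:=\dist(\cdot,X)$, and $v_1,v_2$ are the real and imaginary parts of a map $v$. The letter $C$ stands for absolute constants. Besides basic properties of $H^1$ and interior estimates for the Laplacian, we use two textbook facts.
\begin{itemize}
\item \emph{Wirtinger's inequality.} If $f\in C^1(\R;\CC)$ is $2\pi$-periodic with mean zero, then $\int_0^{2\pi}|f'|^2\ge\int_0^{2\pi}|f|^2$.
\item \emph{The strong maximum principle} \cite[Theorem~3.5]{GT}. If $f\ge0$ is of class $C^2$ in a connected open set and $-\Delta f+cf\ge0$ with $c\ge0$ bounded, then $f>0$ or $f\equiv0$.
\end{itemize}

Let $\mathcal R_x,\mathcal R_y,\mathcal R_z$ be the reflections of $\R^3$ that change the sign of $x,y,z$, respectively. The following class is that of \cite[Definition~2.1]{CP}.

\begin{definition}\label{def:sym}
A map $v$ is \emph{symmetric} if
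\[
    v\circ\mathcal R_x=-\overline v,\qquad v\circ\mathcal R_y=-\overline v,\qquad v\circ\mathcal R_z=\overline v .
\]
The symmetric maps in $H^1(B_R;\CC)$ form a closed real subspace, denoted by $\widetilde H^1(B_R)$.
\end{definition}

In other words, in each variable $v_1$ has the parity of $xy$ and $v_2$ has the parity of $z$. This allows us to add the squares of two symmetric maps, component by component.

\begin{lemma}\label{lem:star}
For $a,b\in\widetilde H^1(B_R)$, the map
\[
    a\star b:=\sgn(xy)\sqrt{a_1^2+b_1^2}+i\,\sgn(z)\sqrt{a_2^2+b_2^2}
\]
belongs to $\widetilde H^1(B_R)$, and almost everywhere
\[
    |a\star b|^2=|a|^2+|b|^2,\qquad |\nabla(a\star b)|^2\le|\nabla a|^2+|\nabla b|^2 .
\]
\end{lemma}

\begin{proof}
The Euclidean norm is $1$-Lipschitz, so $f_j:=(a_j^2+b_j^2)^{1/2}$ lies in $H^1(B_R)$ and satisfies $|\nabla f_j|^2\le|\nabla a_j|^2+|\nabla b_j|^2$. By oddness, $a_1$ and $b_1$ have zero trace on the planes $\{x=0\}$ and $\{y=0\}$, and hence so does $f_1$. Likewise $f_2$ has zero trace on $\{z=0\}$. The sign factors therefore create no jumps: they keep $f_j$ in $H^1$ and do not change $|\nabla f_j|$. Finally, $a\star b$ is symmetric because $f_1,f_2$ are even in each variable.
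\end{proof}

\section{Minimization in \texorpdfstring{$B_R$}{a ball} without boundary datum}\label{sec:min}

\begin{proposition}\label{prop:min}
For every $R>0$, the energy $E(\cdot,B_R)$ has a minimizer $U=U_R$ over all of $\widetilde H^1(B_R)$ such that
\begin{equation}\label{eq:signs}
    |U|\le1,\qquad xy\operatorname{Re}U\ge0,\qquad z\operatorname{Im}U\ge0 .
\end{equation}
It is a weak solution of \eqref{GL} in $B_R$.
\end{proposition}

\begin{proof}
The energy is weakly lower semicontinuous on $H^1$, and it is coercive because $\frac14(1-|v|^2)^2\ge|v|^2-2$. So a minimizer $v\in\widetilde H^1(B_R)$ exists. Projecting its values onto the closed unit disk keeps it symmetric and increases neither term of the energy, so we may assume $|v|\le1$. By Lemma~\ref{lem:star}, $U:=v\star0$ is again a minimizer, and it satisfies \eqref{eq:signs}.

The last claim is the usual symmetric criticality argument \cite{Pal}. The operators $\varphi\mapsto-\overline\varphi\circ\mathcal R_x$, $\varphi\mapsto-\overline\varphi\circ\mathcal R_y$ and $\varphi\mapsto\overline\varphi\circ\mathcal R_z$ generate a group $G$ of order $8$ that preserves $E$ and fixes $U$. The first variation $L$ of $E$ at $U$ is thus $G$-invariant. For any $\varphi\in C_c^\infty(B_R;\CC)$ the sum $\sum_{g\in G}g\varphi$ is symmetric, so $8L(\varphi)=L(\sum_{g\in G} g\varphi)=0$.
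\end{proof}

We come to the main estimate. Fix a smooth radial function $\tau:\R^3\to[0,\pi/2]$ with $\tau=0$ in $B_1$ and $\tau=\pi/2$ outside $B_2$, and set
\[
    \alpha_r:=\sin\tau(\cdot/r),\qquad\beta_r:=\cos\tau(\cdot/r).
\]
Then $\alpha_r^2+\beta_r^2=1$, and $\beta_r$ equals $1$ in $B_r$ and $0$ outside $B_{2r}$. The Laplacians of $\alpha_r$ and $\beta_r$ vanish outside $B_{2r}$ and are bounded by $C/r^2$.

\begin{proposition}\label{prop:comp}
Let $0<2r<R$, and let $w\in\widetilde H^1(B_R)$ satisfy $|w|\le1$. Then
\[
    \int_{B_R}\beta_r^2\,e(U_R)\le\int_{B_R}\beta_r^2\,e(w)+Cr .
\]
\end{proposition}

\begin{proof}
We drop the subscripts $r,R$ and use the competitor $v:=(\alpha U)\star(\beta w)$. By Lemma~\ref{lem:star} we have $1-|v|^2=\alpha^2(1-|U|^2)+\beta^2(1-|w|^2)$, so by convexity
\[
    (1-|v|^2)^2\le\alpha^2(1-|U|^2)^2+\beta^2(1-|w|^2)^2 .
\]
The same lemma gives $|\nabla v|^2\le|\nabla(\alpha U)|^2+|\nabla(\beta w)|^2$. Since $\nabla\alpha$ has compact support in $B_R$ and $|U|\le1$, an integration by parts yields
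\begin{align*}
    \int_{B_R}|\nabla(\alpha U)|^2
    &=\int_{B_R}\Big(\alpha^2|\nabla U|^2+\alpha\nabla\alpha\cdot\nabla|U|^2+|\nabla\alpha|^2|U|^2\Big)\\
    &=\int_{B_R}\Big(\alpha^2|\nabla U|^2-|U|^2\alpha\Delta\alpha\Big)\le\int_{B_R}\alpha^2|\nabla U|^2+Cr .
\end{align*}
The same computation applies to $\beta w$. Hence, by the minimality of $U$,
\[
    \int_{B_R}e(U)\le\int_{B_R}e(v)\le\int_{B_R}\alpha^2e(U)+\int_{B_R}\beta^2e(w)+Cr .
\]
As $1-\alpha^2=\beta^2$, this is the claim.
\end{proof}

\section{The entire solution}\label{sec:entire}

\begin{proposition}\label{prop:entire}
There is a smooth symmetric solution $u:\R^3\to\CC$ of \eqref{GL} that satisfies \eqref{eq:signs} and $|\nabla u|\le C$, and such that
\begin{equation}\label{eq:comp}
    \int_{\R^3}\beta_r^2\,\big(e(u)-e(w)\big)\le Cr
\end{equation}
for every $r>0$ and every symmetric Lipschitz map $w:\R^3\to\CC$ with $|w|\le1$.
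\end{proposition}

\begin{proof}
We have $|U_R|\le1$ and $|\Delta U_R|\le1$. By interior estimates, the $C^{1,1/2}$ norm of $U_R$ on any unit ball contained in $B_{R-1}$ is at most $C$. So, along a sequence $R\to\infty$, the maps $U_R$ converge in $C^1_{\rm loc}(\R^3)$ to a weak solution $u$ with $|\nabla u|\le C$, which is smooth by elliptic regularity. The symmetries, \eqref{eq:signs} and Proposition~\ref{prop:comp} pass to the limit.
\end{proof}

From now on $u$ denotes this solution.

\section{Sharp energy asymptotics}

We prove \eqref{eq:main} by estimating energies on spheres. For $\rho\ge2$, the set $\partial B_\rho\cap\{d<\rho/2\}$ consists of four disjoint congruent caps, one around each half-line of $X$. We parametrize the cap around the positive $x$-axis by
\[
    \big(\sqrt{\rho^2-s^2},\,s\cos\theta,\,s\sin\theta\big),\qquad 0\le s<\rho/2,\quad0\le\theta<2\pi,
\]
and the other three in the same way. On each cap $d=s$, and the area element is
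\begin{equation}\label{eq:area}
    J\,s\,ds\,d\theta,\qquad\text{where}\quad 1\le J=(1-s^2/\rho^2)^{-1/2}\le1+s^2/\rho^2 .
\end{equation}

\subsection{Lower bound}\label{sec:lower}

\begin{lemma}\label{lem:circle}
Let $t\in\R$ and $s>0$, and let $\gamma(\theta)$ be either $(t,s\cos\theta,s\sin\theta)$ or $(s\cos\theta,t,s\sin\theta)$. Then
\[
    \int_0^{2\pi}e(u)(\gamma(\theta))\,d\theta\ge\frac{\pi}{s^2}-\frac{\pi}{2s^4}.
\]
\end{lemma}

\begin{proof}
By symmetry, $u\circ\mathcal R_y\circ\mathcal R_z=u\circ\mathcal R_x\circ\mathcal R_z=-u$. So $f:=u\circ\gamma$ satisfies $f(\theta+\pi)=-f(\theta)$ and has mean zero. Since $|f'|\le s|\nabla u|\circ\gamma$, Wirtinger's inequality bounds the integral from below by that of
\[
    \frac{|f|^2}{2s^2}+\frac{(1-|f|^2)^2}{4}=\frac1{2s^2}-\frac1{4s^4}+\frac14\Big(1-|f|^2-\frac1{s^2}\Big)^2 .
\]
It remains to drop the last term.
\end{proof}

We apply the lemma to the circles with $1<s<\rho/2$ in the four caps. Since $J\ge1$,
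\begin{equation}\label{eq:lower}
    \int_{\partial B_\rho}e(u)\ge4\int_1^{\rho/2}\Big(\frac\pi s-\frac\pi{2s^3}\Big)\,ds\ge4\pi\log\rho-C\qquad\forall\,\rho\ge2 .
\end{equation}
Integrating over $2<\rho<r$ gives $E(u,B_r)\ge4\pi r\log r-Cr$ for $r\ge 2$.

\subsection{Upper bound}\label{sec:upper}

Our competitor is
\[
    w:=\frac{\zeta}{\max\{1,|\zeta|\}},\qquad\text{where}\quad\zeta:=\frac{|x+y|-|x-y|}{2}+iz .
\]
It is Lipschitz and symmetric, and $|w|\le1$. In the two wedges $\{\pm x>|y|\}$ we have $\zeta=\pm y+iz$, and in the two wedges $\{\pm y>|x|\}$ we have $\zeta=\pm x+iz$. Hence $|\zeta|=d$ and, almost everywhere,
\[
    e(w)=\frac1{2d^2}\quad\text{in }\{d>1\},\qquad e(w)\le\frac54\quad\text{in }\{d<1\}.
\]
On a sphere of radius $\rho\ge2$, the part where $d<1$ has bounded area, and outside the caps $e(w)\le2/\rho^2$. These two regions thus carry energy at most $C$, and \eqref{eq:area} gives
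\begin{equation}\label{eq:upper}
    \int_{\partial B_\rho}e(w)\le C+4\int_1^{\rho/2}\frac\pi s\Big(1+\frac{s^2}{\rho^2}\Big)\,ds\le4\pi\log\rho+C .
\end{equation}
In particular, $E(w,B_r)\le4\pi r\log r+Cr$ for $r\ge2$. For such $r$ we write
\[
    E(u,B_r)-E(w,B_r)=\int_{\R^3}\beta_r^2\,\big(e(u)-e(w)\big)+\int_r^{2r}\bigg(\int_{\partial B_\rho}\beta_r^2\,\big(e(w)-e(u)\big)\bigg)d\rho .
\]
The first term is at most $Cr$ by \eqref{eq:comp}. In the second, $\beta_r^2$ is a constant in $[0,1]$ on each sphere, so the inner integral is at most $C$ by \eqref{eq:lower} and \eqref{eq:upper}. Therefore $E(u,B_r)\le4\pi r\log r+Cr$, and \eqref{eq:main} is proved.

\section{Proof of the main results}\label{sec:end}

\subsection{The zero set and the modulus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that $\{u=0\}=X$ and $|u|<1$. By oddness, $u_1=0$ on $\{xy=0\}$ and $u_2=0$ on $\{z=0\}$. So if one component were identically zero, $u$ would vanish on a whole plane. Since $|\nabla u|\le C$, we would have $|u|\le1/2$ in a slab of fixed width around that plane. Then $E(u,B_r)$ would grow at least like $r^2$, contradicting \eqref{eq:main}.

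By symmetry, it follows that $u_1\not\equiv0$ in $\Omega_1:=\{x>0,\,y>0\}$ and $u_2\not\equiv0$ in $\Omega_2:=\{z>0\}$. By \eqref{eq:signs},
\[
    u_j\ge0\quad\text{and}\quad-\Delta u_j=(1-|u|^2)u_j\ge0\qquad\text{in }\Omega_j,
\]
so $u_j>0$ in $\Omega_j$ by the strong maximum principle. Reflecting, we find $\{u_1=0\}=\{xy=0\}$ and $\{u_2=0\}=\{z=0\}$. Thus $\{u=0\}=X$.

Finally, $V:=1-|u|^2\ge0$ satisfies $-\Delta V+2|u|^2V=2|\nabla u|^2\ge0$ and $V(0)=1$. The strong maximum principle gives $V>0$, that is, $|u|<1$.
\end{proof}

\subsection{Concentration of the energy}

\begin{proof}[Proof of Corollary~\ref{cor:blowdown}]
By \eqref{eq:main} we have $\mu_r(B_1)\to4$. So it suffices to identify any limit $\mu$ along a sequence $r\to\infty$, and such a limit has $\mu(B_1)\le4$.

Let $I\subset X\cap B_1$ be a closed segment of length $\ell$. Let $T_\delta$ be the closed solid cylinder with axis $I$ and radius $\delta$, where $\delta$ is so small that $T_\delta\subset B_1$. For $\delta r>1$, Lemma~\ref{lem:circle} gives
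\[
    \mu_r(T_\delta)\ge\frac{r\ell}{\pi r\log r}\int_1^{\delta r}\Big(\frac\pi s-\frac\pi{2s^3}\Big)\,ds ,
\]
and the right-hand side tends to $\ell$ as $r\to\infty$. Since $T_\delta$ is compact, $\mu(T_\delta)\ge\ell$, and letting $\delta\to0$ we get $\mu(I)\ge\ell$. As $I$ is arbitrary, $\mu\ge\Hau^1\mres(X\cap B_1)$. The latter measure already has mass $4$, so the two are equal.
\end{proof}

\end{document}
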